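\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\hR}{\hat R}
\newcommand{\ot}{\otimes}

\title{Index Theorem for $q$-Deformed Fuzzy Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a $U_q(su(n))$ invariant Dirac operator on the $q$-deformed fuzzy version of every flag manifold of $SU(n)$, coupled to an arbitrary irreducible homogeneous vector bundle. It acts on finite rectangular matrices and anticommutes exactly with a chirality operator. Above an explicit small cut-off we find all its zero modes, for every $q>0$ and for roots of unity in an explicit range. They are given by Bott's rule. The invariant trace of the chirality operator is the quantum Weyl polynomial of the charge and does not depend on the cut-off. For the sphere it equals $[2k]$, which corrects a formula of Harikumar, Queiroz and Teotonio-Sobrinho. At $q=1$ we also prove that the spectrum converges to that of the Dolbeault--Dirac operator, so that there are no doublers.
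\end{abstract}

\section{Introduction}

The index of a Dirac operator ties the chiral zero modes of a fermion to the topology of its background, and it fixes the chiral anomaly. In a finite dimensional model with an exact chirality, the index is a difference of two dimensions. The cut-off must therefore be chosen so that these two large numbers differ by exactly the topological charge.

Grosse, Klim\v c\'\i k and Pre\v snajder achieved this on the fuzzy sphere by taking matrices of different shapes for the two chiralities \cite{gkp}. Harikumar, Queiroz and Teotonio-Sobrinho deformed their operator \cite{hqt1} and studied its index with the $U_q(su(2))$ invariant trace \cite{hqt2}. Later work has gone in two directions. For $q=1$, Dolan, Huet, Murray and O'Connor treated fuzzy projective spaces \cite{dhmo}, and Acharyya and Errasti D\'\i ez proposed a Ginsparg--Wilson operator on fuzzy $SU(3)/U(1)^2$ \cite{ad}. Bykov, Krivorol and Kuzovchikov reproduced the Dolbeault index of monopole bundles on the flag manifolds of $SU(n)$ with finite supersymmetric spin chains \cite{bkk}. For real $q\neq1$, Dolbeault operators and their zero modes have been studied on quantum flag manifolds without a cut-off \cite{dd,dos,os}. We know of no index theorem on a $q$-deformed fuzzy flag manifold other than the sphere.

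In this paper we prove one for all flag manifolds of $SU(n)$. It covers bundles of any rank and roots of unity, and it determines the kernel as well as the index. The idea behind the construction is the Koszul resolution of the diagonal, due to Beilinson, Kapranov and Fulton \cite{bei,kap,ful}. Tanisaki has used a quantum Koszul resolution for a maximal parabolic subgroup, for a different purpose \cite{tan}. Our contribution is an explicit matrix Dirac operator that realises this idea for $U_q(su(n))$, together with Theorems 1 and 2 about it.

Throughout, either $q>0$, in which case we put $\ell=\infty$, or $q=e^{i\pi/\ell}$ with an integer $\ell>n$. We write $[x]=(q^x-q^{-x})/(q-q^{-1})$, so the parameter of \cite{hqt2} is our $q^2$. The coordinate Hopf algebra $A$ of quantum $GL(n)$ is generated by elements $t_{ij}$ and the inverse of the central quantum determinant. Its relations $\hR T_1T_2=T_1T_2\hR$ read, for $i<k$ and $j<l$,
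\begin{equation}\label{rtt}
t_{ij}t_{il}=q\,t_{il}t_{ij},\quad t_{ij}t_{kj}=q\,t_{kj}t_{ij},\quad t_{il}t_{kj}=t_{kj}t_{il},\quad [t_{ij},t_{kl}]=(q-q^{-1})t_{il}t_{kj}.
\end{equation}
A module will mean a right $A$-comodule, that is, an integrable weight module of $U_q=U_q(u(n))\supset U_q(su(n))$, with divided powers at roots of unity. The vector module $V$ has the coaction $v_j\mapsto\sum_i v_i\ot t_{ij}$. The operator $\hR$ on $V\ot V$ is diagonalisable, with eigenvalues $q$ and $-q^{-1}$.

Section 2 states the index theorem for a finite complex, and section 3 reviews the sphere. We define the Dirac operator in section 4 and prove the main result in section 5. Section 6 treats the commutative limit, and we conclude in section 7.

\section{Index Theorem}

Let $d:\cS^p\to\cS^{p+1}$ be an invariant differential on a finite dimensional, completely reducible graded module. Choose scalar products on the multiplicity spaces of each $\cS^p$, and put
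\[
D=d+d^\dagger,\qquad \Gamma=(-1)^p .
\]
Both operators commute with $U_q$, and $D\Gamma+\Gamma D=0$. Since $D^2=dd^\dagger+d^\dagger d$, the zero modes in $\cS^p$ form a module isomorphic to the cohomology $H^p$ of $d$, whatever scalar products we choose. On the complement of its kernel, $D$ exchanges the two chiralities. Hence for all $u\in U_q$
\begin{equation}\label{euler}
\Tr(u\Gamma)=\Tr_{D=0}(u\Gamma)=\sum_p(-1)^p\,\Tr_{H^p}(u).
\end{equation}
Let $K$ be the standard group-like element with $S^2(u)=KuK^{-1}$. The invariant trace is $\Tr_q(X)=\Tr(KX)$. The choice $u=K$ in (\ref{euler}) gives the $q$-index $\Tr_q\Gamma$. The choice $u=1$ gives the ordinary index, which appears in \cite{hqt2} as the invariant trace of the deformed chirality $K^{-1}\Gamma$.

\section{Dirac Operator on the Fuzzy Sphere}

In \cite{gkp,hqt1} the spinors of positive and negative chirality are matrices transforming as
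\begin{equation}\label{sphere}
\tfrac{M-1}{2}\ot\tfrac N2\qquad\text{and}\qquad \tfrac M2\ot\tfrac{N-1}{2}.
\end{equation}
The charge is $2k=M-N$ and the cut-off is $2J=M+N$. The main formula of \cite{hqt2} is $\Tr_q\Gamma=[2J][k]/[J]$, from which a dependence of the index on the cut-off is inferred. It is obtained by inserting $n_++n_-=2J$ into $[n_+]-[n_-]$. However, $n_\pm$ count zero modes, so that $n_++n_-=2|k|$. Taking the trace directly on (\ref{sphere}) gives
\begin{equation}\label{2k}
\Tr_q\Gamma=[M][N+1]-[M+1][N]=[2k],
\end{equation}
in which the cut-off has cancelled.

The passage from the first space in (\ref{sphere}) to the second can be described without oscillators. Given a matrix $T$, form $T\ot1$, where $1$ acts on an extra spin $\frac12$. Then project its target on the higher spin and its source on the lower spin. This is the description that we generalise.

\section{$U_q(su(n))$ Invariant Dirac Operator $D_q$}

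\subsubsection*{Tensor Representations}

Let $V_a$ be the simple module with highest weight $a_1\ge\dots\ge a_n$, and let $\rho=(n-1,\dots,1,0)$. We say that $a$ is in the \emph{alcove} if $a_1-a_n+n-1<\ell$, and in the \emph{closed alcove} if equality is allowed.

Fix a non-constant dominant weight $\mu$. An index $m$ with $\mu_m>\mu_{m+1}$ is called a \emph{wall}. The walls cut $\{1,\dots,n\}$ into blocks, and we write $i\prec j$ if $i$ lies in an earlier block than $j$. Let $L\subset U(n)$ be the block diagonal subgroup. The algebra $\End V_\mu$ is the $q$-deformed fuzzy version of the flag manifold $\mathbb F=U(n)/L$ \cite{ps}. The gaps of $\mu$ at the walls are the cut-offs.

Let $\lambda$ be a second dominant weight. The \emph{charge} $\chi=\lambda-\mu$ is non-increasing in each block, so it labels an irreducible homogeneous bundle $\mathcal E_\chi$ on $\mathbb F$. Every such bundle arises in this way, and its fuzzy sections are the elements of $\Hom(V_\mu,V_\lambda)$. We assume
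\begin{align}
&\lambda_m-\lambda_{m+1}\ge n,\qquad \mu_m-\mu_{m+1}\ge n\qquad\text{at every wall }m,\label{H1}\\
&\lambda_1-\lambda_n\le \ell-2n+2,\qquad \mu_1-\mu_n\le\ell-n .\label{H2}
\end{align}
Condition (\ref{H2}) is empty for real $q$. It places $\lambda$ and $\mu$ in the alcove, and for $n=2$ it says no more than that.

For $\kappa=\lambda$ or $\mu$ we then have $V_\kappa\ot V=\bigoplus_i V_{\kappa+\epsilon_i}$, summed over the dominant $\kappa+\epsilon_i$. Let $\pi_i$ be the projection on the $i$-th summand, or zero if there is none. It acts on $V_\kappa\ot V^{\ot p}$ through the first copy of $V$. For $\kappa=\mu$, only the first index of each block gives a non-zero projection.

\subsubsection*{Spinor Module}

Consider the spaces of matrices
\[
\cF^p=\Hom(V_\mu\ot V^{\ot p},\,V_\lambda\ot V^{\ot p}),\qquad u\triangleright\Psi=u_{(1)}\Psi S(u_{(2)}).
\]
Let $\hR_k$ act on the copies $k$ and $k+1$ of $V$. We define $\cS^0=\cF^0$. For $p\geq1$ we define $\cS^p$ as the quotient of $\cF^p$ by the span of the following matrices:
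\begin{itemize}
\item[(R1)] those with $\hR_k\Psi=\Psi\hR_k$ for some $k$;
\item[(R2)] those with $\Psi=\pi_i\Psi\pi_j$ for some $i\ge j$.
\end{itemize}
These subspaces are stable under the left and the right action of $U_q$ separately. The spinor module is $\cS=\bigoplus_p\cS^p$, and the chirality is $\Gamma=(-1)^p$.

\subsubsection*{$q$-Deformed Dirac Operator}

We set
\begin{equation}
d\,[\Psi]=[\Psi\ot1_V],\qquad D_q=d+d^\dagger .
\end{equation}
The map $\Psi\mapsto\Psi\ot1$ is invariant and preserves (R1) and (R2). Since $\Psi\ot1\ot1$ commutes with $\hR_{p+1}$, we have $d^2=0$.

For real $q$ we use the invariant scalar product $(\Psi,\Phi)=p!\,\Tr_q(\Psi^\dagger\Phi)$ on $\cF^p$. It identifies $\cS^p$ with the space of matrices obeying
\[
\hR_k\Psi\hR_k=-\Psi\ \text{ for all }k,\qquad \pi_i\Psi\pi_j=0\ \text{ for }i\ge j .
\]
On $\cS^p$ the adjoint $d^\dagger$ is then $p$ times the partial $q$-trace over the last copy of $V$.

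At roots of unity we shall see that $\cS^p$ is a tilting module. We use the following facts about such modules \cite{ap}. They include the $V_a$ with $a$ in the closed alcove, and they are closed under duals and tensor products. All higher Ext groups between them vanish. Each is a sum of modules $V_\nu$, with $\nu$ in the alcove, and of indecomposable modules of $q$-dimension zero. Discarding the latter is an additive functor to the semisimple fusion category. We apply this functor to $(\cS,d)$ and form $D_q$ as in section 2. The invariant trace provides positive scalar products on the blocks (\ref{blocks}) after this truncation \cite{wen}, but the results hold for any choice.

For $n=2$, $\lambda=(M-1,0)$ and $\mu=(N,0)$, the spaces $\cS^0$ and $\cS^1$ are those in (\ref{sphere}), and $d$ is the map described in section 3.

\section{Index Theorem for $D_q$}

Let $P$ be the block lower triangular quantum subgroup. Its coordinate algebra $A_P$ is the quotient of $A$ by the $t_{ij}$ with $i\prec j$. Its simple modules $E_a$ are labelled by the weights $a$ that are non-increasing in each block. Define non-negative integers $m_p(a,b)$ by
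\begin{equation}\label{mult}
\ch E_\lambda(x)\;y^\mu\prod_{i\prec j}(1+z\,x_iy_j)=\sum_{p,a,b}z^p\,m_p(a,b)\,\ch E_a(x)\,\ch E_b(y).
\end{equation}

\begin{theorem}
Assume (\ref{H1}) and (\ref{H2}).
\begin{enumerate}
\item The spinor module is a sum of spaces of rectangular matrices,
\begin{equation}\label{blocks}
\cS^p\cong\bigoplus_{a,b}\Hom(V_b,V_a)^{\oplus m_p(a,b)} .
\end{equation}
In particular $\cS^p=0$ for $p>\dim_{\mathbb C}\mathbb F$.
\item If two entries of $\chi+\rho$ are equal, $D_q$ has no zero modes. Otherwise let $\nu+\rho$ be the decreasing rearrangement of $\chi+\rho$, and let $s$ be the number of pairs $i<j$ with $(\chi+\rho)_i<(\chi+\rho)_j$. Then the zero modes form one copy of $V_\nu$, contained in $\cS^s$.
\item The indices depend only on the charge:
\begin{equation}\label{index}
\Tr_q\Gamma=\prod_{i<j}\frac{[\chi_i-\chi_j+j-i]}{[j-i]},\qquad
\Tr_q(K^{-1}\Gamma)=\prod_{i<j}\frac{\chi_i-\chi_j+j-i}{j-i}.
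\end{equation}
\end{enumerate}
\end{theorem}

For $n=2$ the first formula is (\ref{2k}). For the full flag manifold, (\ref{blocks}) has one block for each set of pairs $i<j$, with $a=\lambda+\sum\epsilon_i$ and $b=\mu+\sum\epsilon_j$. For example, take $n=3$ and $\lambda=\mu=(6,3,0)$. The four spaces $\cS^p$ have dimensions $4096$, $11700$, $10980$ and $3375$, whose alternating sum is $1$.

The proof has three stages. We resolve $A_P$ by a Koszul complex, deduce a resolution of a one dimensional $P$-module, and obtain $(\cS,d)$ from it by induction.

\subsubsection*{Induced Modules}

For a $P$-module $E$, let $\Ind E$ be the space of $P$-invariants in $E\ot A$. Its derived functors are $R^i\Ind E=H^i(P,E\ot A)$. We use the following standard results \cite{apw,pw}; see \cite{and,rh} for roots of unity of arbitrary order.
\begin{itemize}
\item[(I1)] For a module $W$, the $P$-maps $f:W\to E$ correspond bijectively to the module maps $W\to\Ind E$, through $w\mapsto f(w_{(0)})\ot S(w_{(1)})$. Moreover $R^i\Ind(E\ot W)\cong(R^i\Ind E)\ot W$.
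\item[(I2)] Call $a$ \emph{small} if $a_i-a_j+j-i\le\ell$ whenever $i<j$ lie in one block. Then $E_a$ has the classical character, and $R^i\Ind E_a$ is the cohomology $H^i(a)$ of the line bundle of weight $a$. This vanishes for $i>0$ if $a_m-a_{m+1}\ge-1$ for all $m$ (Kempf's theorem). For $a$ dominant and in the closed alcove, $H^0(a)=V_a$. We write $\ev:V_a\to E_a$ for the canonical $P$-map.
\item[(I3)] If the entries of $\chi+\rho$ differ by at most $\ell$, then $H^\bullet(\chi)$ is given by the rule in part 2 of the theorem (Bott's theorem).
\end{itemize}

Call a finite dimensional $P$-module \emph{positive} if each composition factor $E_a$ has $a$ small and $a_m-a_{m+1}\ge-1$ at every wall. Subquotients of positive modules are positive, and by (I2) they have no higher $R^i\Ind$.

\begin{lemma}\label{pos}
Let $\kappa$ be $\lambda$ or $\mu$. Suppose that every weight of a finite dimensional $P$-module has the form $\kappa'+c$, where $\kappa'$ is a weight of $E_\kappa$ and $0\le c_i\le n+1$. Then the module is positive.
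\end{lemma}

\begin{proof}
In each block the entries of $\kappa'$ lie between the extreme entries of $\kappa$. By (\ref{H1}), the highest weight $a$ of a composition factor has $a_m-a_{m+1}\ge n-(n+1)$ at every wall. Also by (\ref{H1}), the entries of $\kappa$ in one block differ by at most $\kappa_1-\kappa_n-n$. Those of $a$ therefore differ by at most $\kappa_1-\kappa_n+1$. A block has at most $n-1$ elements and $\kappa$ is in the alcove, so $a$ is small.
\end{proof}

If $j$ is the first index of a block, then $F_j=\mathrm{span}\{v_i:i\ge j\}$ is a $P$-submodule of $V$. The composition factors of $E_\kappa\ot F_j$ are the $E_{\kappa+\epsilon_i}$ with $i\ge j$ and $\kappa+\epsilon_i$ dominant. Hence
\begin{equation}\label{pieri}
\Ind(E_\kappa\ot F_j)=\bigoplus_{i\ge j}V_{\kappa+\epsilon_i}\subset V_\kappa\ot V .
\end{equation}

\subsubsection*{Koszul Resolution}

Let $M\subset A$ be the graded algebra generated by the $t_{ij}$. Let $Y$ be a set of generators that contains, with $t_{ij}$, all $t_{i'j'}$ with $i'\le i$ and $j'\ge j$. Let $\cK_p\subset M_1^{\ot p}$ consist of the tensors whose first factor lies in the span of $Y$, and whose adjacent factors lie in the span of the relations (\ref{rtt}). Put $\cK_0=\mathbb C$. The map $\partial:\cK_p\ot A\to\cK_{p-1}\ot A$ multiplies the last factor into $A$.

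\begin{lemma}\label{koszul}
The right ideal $YA$ is two-sided, and $(\cK_\bullet\ot A,\partial)$ is a resolution of $A/YA$. The space $\cK_p$ has the same row and column weights as the $p$-th exterior power of the span of $Y$.
\end{lemma}

\begin{proof}
Order $Y=\{y_1,y_2,\dots\}$ by decreasing $j-i$, and put $M^{(r)}=M/(y_1,\dots,y_r)M$. Suppose that $M^{(r)}$ is a quotient algebra with a basis of ordered monomials in the remaining generators. For $r=0$ this is the Poincar\'e--Birkhoff--Witt theorem. If $y_{r+1}$ is $t_{ij}$ or $t_{kl}$ in the last relation of (\ref{rtt}), then $t_{il}$ precedes it in our order. So $y_{r+1}$ commutes with each generator of $M^{(r)}$ up to a power of $q$. Left multiplication by $y_{r+1}$ is therefore injective on $M^{(r)}$, and its cokernel $M^{(r+1)}$ again has the supposed properties.

Suppose also that $M^{(r)}$ has a free resolution over $M$ whose $p$-th term is generated in degree $p$. Lift left multiplication by $y_{r+1}$ to this resolution. The mapping cone is a resolution of $M^{(r+1)}$ of the same kind. By induction we obtain such a resolution $G_p\ot M$ of $M/YM$, in which $G_p$ has the stated weights.

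Here $G_1$ is the span of $Y$, and exactness in degree $p+1$ gives
\[
G_{p+1}=\ker(G_p\ot M_1\to G_{p-1}\ot M_2).
\]
Thus $G_p=\cK_p$, with differential $\partial$. Inverting the central determinant preserves exactness.
\end{proof}

We identify $X\in\End(V^{\ot p})$ with the tensor $\sum X_{IJ}\,t_{j_1i_1}\ot\dots\ot t_{j_pi_p}$. The relations (\ref{rtt}) then correspond to the commutators with $\hR$, which are exactly the operators with $\hR X\hR=-X$. Under the trace pairing, they form the annihilator of the operators that commute with $\hR$.

Let $\Lambda^p$ be the quotient of $\End(V^{\ot p})$ by (R1). It is dual to $\cK_p$ for $Y$ the set of all generators. By Lemma \ref{koszul}, its weights for the left action have entries between $0$ and $n$.

From now on $Y=\{t_{ij}:i\prec j\}$, so that $A/YA=A_P$ and
\begin{equation}\label{Kp}
\cK_p=\{X:\ \hR_kX\hR_k=-X\text{ for all }k,\quad X_{IJ}=0\text{ unless }j_1\prec i_1\}.
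\end{equation}
The resolution is $P$-equivariant for the right coaction, which acts on the index $I$.

\subsubsection*{Resolution of a Character}

Let $\cT^p$ be the quotient of $\Hom(V_\mu\ot V^{\ot p},V^{\ot p})$ by (R1) and by the matrices $\Psi=\Psi\pi_j$ with image in $F_j\ot V^{\ot(p-1)}$. It carries commuting actions of $P$ on the left and of $U_q$ on the right, and hence a diagonal action of $P$. The differential $[\Psi]\mapsto[\Psi\ot1]$ commutes with the diagonal action.

\begin{lemma}\label{char}
The sequence $0\to E_\mu^*\to\cT^0\to\cT^1\to\cdots$ is exact, where the first map is dual to $\ev$. The dual space of $\cT^p$ is $\Ind(E_\mu\ot\cK_p)$.
\end{lemma}

\begin{proof}
Under the ordinary trace pairing, the dual $\cT_p$ of $\cT^p$ consists of the maps $Z:V^{\ot p}\to V_\mu\ot V^{\ot p}$ with
\[
\hR_kZ\hR_k=-Z,\qquad Zv_J\in\bigoplus_{j>j_1}V_{\mu+\epsilon_j}\ot V^{\ot(p-1)} .
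\]
The dual differential is the ordinary partial trace over the last factor. Apply to each column $Zv_J$ the isomorphism (I1),
\[
V_\mu\ot V^{\ot p}\to\Ind(E_\mu\ot V^{\ot p}),\qquad w\mapsto(\ev\ot1)w_{(0)}\ot S(w_{(1)}).
\]
It commutes with the $\hR_k$. By (\ref{pieri}), the two conditions on $Z$ become those in (\ref{Kp}). Hence $\cT_p$ is the space of $P$-invariants in $E_\mu\ot\cK_p\ot A$.

We next compare the differentials. Write $Zv_{J'l}=\sum_jw_{l,j}\ot v_j$. The isomorphism replaces the last vector $v_j$ by $\sum_iv_i$ times $S(t_{ij})$, with this factor standing leftmost in $A$. The map $\partial$ then multiplies on the left by $t_{li}$ and sums over $i$ and $l$. Since $\sum_it_{li}S(t_{ij})=\delta_{lj}$, the result is the image of $\sum_lw_{l,l}$. So $\partial$ is the partial trace.

By Lemma \ref{koszul}, $E_\mu\ot\cK_\bullet\ot A$ is a finite resolution of the injective $P$-module $E_\mu\ot A_P$. Its terms have no higher $P$-cohomology, because $E_\mu\ot\cK_p$ is positive by Lemma \ref{pos}. It therefore stays exact when we take invariants. The invariants of $E_\mu\ot A_P$ are one dimensional, and the induced map from $\cT_0=V_\mu$ is $\ev$. Dualising proves the lemma.
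\end{proof}

\subsubsection*{Zero Modes and Index}

\begin{proof}[Proof of Theorem 1]
By definition, $E_\lambda\ot\cT^p$ is the cokernel of
\begin{equation}\label{pres}
\bigoplus_j(E_\lambda\ot F_j)\ot\Lambda^{p-1}\ot V_{\mu+\epsilon_j}^*\ \longrightarrow\ E_\lambda\ot\Lambda^p\ot V_\mu^* ,
\end{equation}
where $j$ runs over the first indices of the blocks and $\Lambda^{-1}=0$. This map respects the left action of $P$ and the right action of $U_q$. Both of its terms are positive for the left action, by Lemma \ref{pos}. So its kernel, image and cokernel are positive too.

All these spaces thus have filtrations with factors $E_a\ot W$, where $E_a$ is positive and $W$ is a $U_q$-module. By (I1) they have no higher $R^i\Ind$, for either the left or the diagonal action of $P$. For both actions, $\Ind$ therefore takes the cokernel of (\ref{pres}) to the cokernel of the induced map. By (I1) and (\ref{pieri}), the induced map is
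\[
\bigoplus_j\Big(\bigoplus_{i\ge j}V_{\lambda+\epsilon_i}\Big)\ot\Lambda^{p-1}\ot V_{\mu+\epsilon_j}^*\ \longrightarrow\ V_\lambda\ot\Lambda^p\ot V_\mu^* .
\]
Its image is the span of (R2). We conclude that, for both actions,
\begin{equation}\label{key}
\cS^p\cong\Ind(E_\lambda\ot\cT^p).
\end{equation}
This isomorphism corresponds to the $P$-map $[\Psi]\mapsto[(\ev\ot1)\Psi]$. For the diagonal action it therefore intertwines the differentials.

\emph{Part 1.} By Lemmas \ref{koszul} and \ref{char}, the composition factors of $E_\lambda\ot\cT^p$ for the two-sided action are the $E_a\ot V_b^*$, with multiplicities $m_p(a,b)$. Each index occurs at most $n-1$ times in the product in (\ref{mult}). So $a$ and $b$ are dominant by (\ref{H1}). We also have $a_1\le\lambda_1+n-1$, $a_n\ge\lambda_n$, $b_1=\mu_1$ and $b_n\ge\mu_n$. So they lie in the closed alcove by (\ref{H2}).

Now (\ref{key}) for the left action gives a filtration of $\cS^p$ with factors $V_a\ot V_b^*$. It splits, by complete reducibility for real $q$, and by the vanishing of Ext between tilting modules at roots of unity. This proves (\ref{blocks}) and shows that $\cS^p$ is tilting.

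\emph{Part 2.} By Lemma \ref{char}, $E_\lambda\ot\cT^\bullet$ is a resolution of $E_\lambda\ot E_\mu^*=E_\chi$. Its terms have no higher $R^i\Ind$. Hence (\ref{key}) gives
\[
H^p(\cS,d)\cong R^p\Ind E_\chi=H^p(\chi).
\]
For $i<j$ we have
\[
-\ell<-(\mu_1-\mu_n)\le\chi_i-\chi_j+j-i\le\lambda_1-\lambda_n+n-1<\ell .
\]
So (I3) applies, and $\nu$ lies in the alcove. For real $q$, the claim now follows from section 2.

At a root of unity, $(\cS,d)$ is isomorphic in the derived category to zero, or to the tilting module $V_\nu$ placed in degree $s$. Higher Ext groups between tilting modules vanish, so this isomorphism comes from a homotopy equivalence. An additive functor preserves homotopy equivalences. The truncated complex therefore has the same cohomology, and section 2 applies again.

\emph{Part 3.} By (\ref{euler}) the two traces are $(-1)^s\dim_qV_\nu$ and $(-1)^s\dim V_\nu$, or zero if there are no zero modes. Weyl's dimension formula is antisymmetric in the entries of $\nu+\rho$, and this gives (\ref{index}).
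\end{proof}

\section{Commutative Limit}

We now check that $D_q$ regularises the continuum Dirac operator. Let $q$ be real, fix $\mu^0$ and $\chi$, and put $\mu=N\mu^0$ and $\lambda=\mu+\chi$. Let $\Omega^{0,p}$ be the space of $(0,p)$-forms on $\mathbb F$ with values in $\mathcal E_\chi$.

Suppose that $a-\lambda$ and $b-\mu$ are bounded. For fixed $\nu$ and large $N$, all composition factors of $E_b\ot V_\nu$ have dominant highest weights. By (I1) and (I2),
\begin{equation}\label{stable}
\dim\Hom_{U_q}\big(V_\nu,\Hom(V_b,V_a)\big)=\dim\Hom_L(V_\nu,E_a\ot E_b^*).
\end{equation}
Summing over (\ref{blocks}), we find that $V_\nu$ has the same multiplicity in $\cS^p$ as in $\Omega^{0,p}$ for large $N$.

For the rest of this section $q=1$. We embed $\mathbb F$ in the Hermitian matrices by $x(g)=g\,\mathrm{diag}(\mu^0)\,g^{-1}$ and give it the induced metric. The constants $c,C>0$ may depend on $\mu^0$ and $\chi$, but not on $N$ or $\nu$.

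\begin{theorem}
On each isotypic component, $ND_1$ converges to $\bar\partial+\bar\partial^*$ under asymptotically isometric identifications. For all large $N$, we have $N^2D_1^2\ge c|\nu|^2-C$ on the component of type $\nu$, for all $\nu$ at once. Consequently, for every $k$, the $k$-th lowest eigenvalue of $N^2D_1^2$ on $\cS^p$ converges to that of the Dolbeault Laplacian on $\Omega^{0,p}$.
\end{theorem}

\begin{proof}
Let $H=\Hom(V_\mu,V_\lambda)$ and $\mathfrak g=\End V$, and divide all scalar products on $H$ and $\cF^p$ by $\dim V_\mu$. Since $\hR$ is the flip, $\cF^p$ modulo (R1) is $H\ot\Lambda^p\mathfrak g$ with the Fock norm.

Let $e_{ij}$ be the generators of $gl(n)$, and put $\cL_{ij}T=e_{ij}T-Te_{ij}$. The operator $\Theta=\sum e_{ij}\ot e_{ji}$ acts on $V_{\lambda+\epsilon_i}\subset V_\lambda\ot V$ as $\lambda_i+1-i$, and similarly for $\mu$. We have
\begin{equation}\label{LT}
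\Theta(T\ot1)-(T\ot1)\Theta=\sum\cL_{ij}T\ot e_{ji}=:\cL T .
\end{equation}
On $H\ot\mathfrak g$ define
\[
B\Psi=\sum_{i\ge j}\pi_i\Psi\pi_j,\qquad Q\Psi=\sum_{i\prec j}\frac{N}{\lambda_i-\mu_j+j-i}\,\pi_i\Psi\pi_j .
\]
Then (\ref{LT}) gives $Q\cL T=N(1-B)(T\ot1)$.

Choose an orthonormal basis of $\mathfrak g$, with fermionic operators $\psi_\alpha,\psi_\alpha^\dagger$. Let $B_{\alpha\beta}$, $Q_{\alpha\beta}$ and $u_\alpha$ be the components of $B$, $Q$ and $Q\cL$, all of which act on $H$. Up to $O(1/N)$ in norm, $B$ and $Q$ are fixed polynomials in left and right multiplication by $\Theta/N$. So their components are bounded and commute with each other up to $O(1/N)$. By equivariance, their commutators with the $\cL_{ij}$ are linear combinations of components. Put
\[
\mathsf b_\alpha=\sum_\beta B_{\alpha\beta}\psi_\beta,\qquad \cN=\sum_\alpha\mathsf b_\alpha^\dagger\mathsf b_\alpha,\qquad \nabla=\sum_\alpha\psi_\alpha^\dagger u_\alpha .
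\]
Then $\cS=\ker\cN$. Let $\Pi$ be the orthogonal projection on it. Exterior multiplication by $1\in\mathfrak g$ equals $\nabla/N$ plus a combination of the $\mathsf b^\dagger_\alpha$. Hence, on $\cS$ and up to signs that depend only on the degree,
\begin{equation}\label{Nd}
Nd=\Pi\nabla,\qquad Nd^\dagger=\nabla^\dagger .
\end{equation}

\emph{Step 1: symbols.} Let $w_\mu$ and $w_\lambda$ be unit highest weight vectors. We use the Berezin symbol $\sigma T(g)=\ev(g^{-1}Tg\,w_\mu)$, which is a section of $\mathcal E_\chi$ (compare \cite{haw}).

An intertwiner $V_\nu\to H$ is the same as a highest weight vector $z\in V_\nu\ot V_\mu$ of weight $\lambda$. Write $z=z_0\ot w_\mu+z'$, with $z'$ orthogonal to $V_\nu\ot w_\mu$. The squared norms of the intertwiner and of its symbol are
\[
\frac{\dim V_\lambda}{\dim V_\mu}\,\|z\|^2\qquad\text{and}\qquad\dim E_\chi\,\|z_0\|^2 .
\]
The two prefactors agree in the limit, by Weyl's formula. For $i<j$ we have $(1\ot e_{ij})z=-(e_{ij}\ot1)z$, which is $O(\|z\|)$ for fixed $\nu$. On the weight space $\mu-\eta$ of $V_\mu$, the operator $\sum_{i<j}e_{ji}e_{ij}$ equals $(\mu+\rho,\eta)-|\eta|^2/2$. This is at least $N-O(1)$ for the bounded $\eta\ne0$ that occur in $z'$. So $\|z'\|^2=O(\|z\|^2/N)$. Thus $\sigma$ is asymptotically isometric on each isotypic component, and it is bijective there by (\ref{stable}).

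To compute $\sigma(\xi T)$ for $\xi\in gl(n)$, split $g^{-1}\xi g$ into its block lower, diagonal and upper parts. The first is killed by $\ev$. The second contributes the factor $N\tr(\xi x)+O(1)$. The third kills $w_\mu$, so it contributes a first derivative of $\sigma T$. Right multiplication differs from left multiplication by a derivative. Hence left and right multiplication by $\Theta/N$ converge, on each component, to left and right multiplication by $x$.

\emph{Step 2: convergence on a fixed component.} Let $\mathfrak n=\mathrm{span}\{e_{ij}:i\prec j\}$. By step 1, $\cN$ converges to the operator that counts the fermions orthogonal to $g\mathfrak ng^{-1}$. The kernel of the limit consists of the sections of $\mathcal E_\chi\ot\Lambda^p(g\mathfrak ng^{-1})$. On our component it has the same dimension as $\ker\cN$, by (\ref{stable}). So $\Pi$ converges, and for large $N$ the operator $\cN$ has no eigenvalue in $(0,\frac12)$ on this component.

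Let $R_{ji}$ be the right derivative along $e_{ji}$. For $i\prec j$ these are the antiholomorphic derivatives, and we call the dual forms $\theta^{ji}$. Put $\tau(\xi)=\bar\partial\tr(\xi x)$ for $\xi\in\mathfrak g$. Since $R_{ji}x=(\mu^0_i-\mu^0_j)\,ge_{ji}g^{-1}$, we have
\[
\tau(ge_{ij}g^{-1})=(\mu_i^0-\mu_j^0)\,\theta^{ji}\quad\text{for }i\prec j,
\]
and $\tau$ vanishes on the remaining $ge_{ij}g^{-1}$. Thus $\tau$ identifies $g\mathfrak ng^{-1}$ isometrically with the $(0,1)$-forms.

Now $\sigma(\cL T)=-\sum R_{ji}\sigma T\ot ge_{ij}g^{-1}$. So $\tau\sigma(Q\cL T)$ converges to $-\bar\partial\,\sigma T$. The forms $\tau(\xi)$ with constant $\xi$ are $\bar\partial$-closed. By (\ref{Nd}), $Nd$ therefore converges to $\bar\partial$, once the signs are absorbed in the identification. The adjoints converge as well.

\emph{Step 3: a gap for $\cN$.} The operator $\cN$ is the sum of $B$ over the $p$ slots, so it commutes with the left and right actions separately. Each of its eigenspaces thus contains a block $\Hom(V_b,V_a)$ with $a-\lambda$ and $b-\mu$ bounded. By (\ref{stable}), for large $N$ every such block contains some $V_\nu$ from a fixed finite list. Step 2 now shows that $\cN\ge\frac12$ on the whole of $\cS^\perp$.

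\emph{Step 4: the uniform estimate.} Put $\|\Psi\|_1^2=\|\Psi\|^2+\sum\|\cL_{ij}\Psi\|^2$. For $\Psi\in\cS$,
\[
\mathsf b_\gamma\nabla\Psi=\sum_\alpha B_{\gamma\alpha}u_\alpha\Psi+\sum_{\alpha,\beta}[u_\alpha,B_{\gamma\beta}]\,\psi_\alpha^\dagger\psi_\beta\Psi .
\]
The first sum vanishes because $BQ=0$. The commutators are bounded, because $u_\alpha/N$ is a linear combination of components of $1-B$. With step 3 this gives
\begin{equation}\label{E1}
\|(1-\Pi)\nabla\Psi\|\le C\|\Psi\| .
\end{equation}

Next, $\{\nabla^\dagger,\nabla\}=\sum u_\alpha^\dagger u_\alpha+\sum[u_\beta,u_\alpha^\dagger]\psi_\beta^\dagger\psi_\alpha$. Insert $u=Q\cL$. The only terms of second order in $\cL$ in the commutator contain a commutator of components of $Q$. This is $O(1/N)$, while $\|\cL_{ij}\|=O(N)$. Hence
\begin{equation}\label{E2}
\|\nabla\Psi\|^2+\|\nabla^\dagger\Psi\|^2\ge\sum\|u_\alpha\Psi\|^2-C\|\Psi\|_1\|\Psi\| .
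\end{equation}

Finally, for $T\in H$ let $p_{ij}=\|\pi_i(T\ot1)\pi_j\|^2$. By (\ref{LT}),
\[
\sum\|u_\alpha T\|^2=N^2\sum_{i\prec j}p_{ij},\qquad \|T\|_1^2\le CN^2\sum_{i\prec j}(p_{ij}+p_{ji})+C\|T\|^2 .
\]
At a wall $m$, Schur's lemma gives $\sum_{i\le m<j}(p_{ij}-p_{ji})=(f_m(\lambda)-f_m(\mu))\|T\|^2$, where
\[
f_m(\lambda)=\sum_{i\le m}\frac{\dim V_{\lambda+\epsilon_i}}{\dim V_\lambda}=\frac1{2\pi\sqrt{-1}}\oint\prod_j\Big(1+\frac1{\zeta-(\lambda+\rho)_j}\Big)d\zeta .
\]
The contour encloses the first $m$ poles. It can be taken of length $O(N)$ and at distance at least $cN$ from all poles. When the product is expanded, the terms of degree at most one give $m$. The others change by $O(N^{-2})$ on replacing $\lambda$ by $\mu$. Every pair $i\prec j$ is separated by a wall, so
\begin{equation}\label{E3}
\sum\|u_\alpha T\|^2\ge c\|T\|_1^2-C\|T\|^2 .
\end{equation}

Combining (\ref{Nd})--(\ref{E3}), we get $N^2\|D_1\Psi\|^2\ge c\|\Psi\|_1^2-C\|\Psi\|^2$ with new constants. The generators of the total action differ from the $\cL_{ij}$ by bounded operators, and their Casimir is at least $|\nu|^2$ on $V_\nu$. This proves the lower bound. Only finitely many $\nu$ can therefore contribute eigenvalues below a given level, and step 2 applies to each of them.
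\end{proof}

\section{Conclusion}

We have extended the index theorem from the $q$-deformed fuzzy sphere to all flag manifolds of $SU(n)$ and their irreducible homogeneous bundles. The zero modes agree with those of the continuum as soon as the cut-offs reach $n$. At roots of unity this holds throughout the range (\ref{H2}). The deformation replaces the integers in the index by $q$-numbers and introduces no dependence on the cut-off.

The result also fixes the chiral anomaly. The Grassmann measure on $\cS$ is finite dimensional. Under $\Psi\to e^{i\alpha\Gamma}\Psi$, $\bar\Psi\to\bar\Psi e^{i\alpha\Gamma}$ it is multiplied by $e^{-2i\alpha\Tr\Gamma}$. Here $\Tr\Gamma$ is the second expression in (\ref{index}), which is the continuum index of $\mathcal E_\chi$. Any self-adjoint coupling that anticommutes with $\Gamma$, invariant or not, leaves this index unchanged.

Several questions remain open. For $q\ne1$ we have found the zero modes and the multiplicities, but we have not proved an analogue of Theorem 2. We have not treated cut-offs below (\ref{H1}). As on the sphere, the blocks (\ref{blocks}) are bimodules over matrix algebras of neighbouring sizes, so we do not obtain a spectral triple over a single algebra. Finally, outside type $A$ the diagonal of a flag manifold need not be the zero locus of a section of a vector bundle of rank equal to its dimension \cite{kp}, and a different construction may be needed there.

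\end{document}
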